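\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{A Direct Proof of McGrath's Characterization of the Critical Catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of McGrath's theorem that the critical catenoid is the only embedded free boundary minimal annulus in $B^n$ with three orthogonal hyperplanes of symmetry, none containing the annulus. One integration by parts, applied to the angular derivative of a conformal parametrization, shows that the annulus is a surface of revolution. No spectral theory is needed, and the Fraser--Schoen uniqueness theorem is not used. The same computation proves a theorem of Ros on minimal tori, and shows that two of the hyperplanes suffice if both meet the boundary.
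\end{abstract}

\maketitle

\section{Introduction}
\label{Sintro}

Nitsche \cite{Nitsche} proved that every free boundary minimal disk in the unit ball $B^3$ is flat. For the next topological type, Fraser and Li \cite{FL} conjectured that every embedded free boundary minimal annulus in $B^3$ is congruent to the critical catenoid. This is the free boundary version of Lawson's conjecture on minimal tori in $S^3$, which Brendle \cite{Brendle} proved. An early result in its favor, valid in every codimension, is the following theorem. The aim of this note is to prove it by elementary means.

\begin{theorem}[McGrath, \cite{McGrath}]
\label{Tmain}
Let $n\geq 3$, and let $\Sigma\subset B^n$ be an embedded free boundary minimal annulus. If $\Sigma$ is symmetric with respect to three mutually orthogonal hyperplanes $\Pi_1,\Pi_2,\Pi_3$, none of which contains $\Sigma$, then $\Sigma$ is congruent to the critical catenoid.
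\end{theorem}

In \cite{McGrath} it is assumed that some point of $\partial\Sigma$ lies outside $\Pi_1\cup\Pi_2\cup\Pi_3$, which implies that no $\Pi_i$ contains $\Sigma$. For $n=3$ our hypothesis is automatic, because a compact planar domain whose boundary lies on a circle is a disk. This gives:

\begin{corollary}
\label{Cmain}
Up to congruence, the critical catenoid is the only embedded free boundary minimal annulus in $B^3$ preserved by the three coordinate reflections.
\end{corollary}

The model for these statements is an older result in the sphere.

\begin{theorem}[Ros, \cite{Ros}]
\label{Tros}
An embedded minimal torus in $S^3$ preserved by the four coordinate reflections of $\R^4$ is congruent to the Clifford torus.
\end{theorem}

For $n=3$, the symmetry assumption in Corollary \ref{Cmain} was weakened by Kusner and McGrath \cite{KM} and by Seo \cite{Seo}. It was removed in 2026, independently by Chodosh and Gianocca \cite{CG} and by Parise and Zhu \cite{PZ}, and Zhao \cite{Zhao} has since given a spinorial proof. These results do not cover Theorem \ref{Tmain} for $n>3$.

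All of these proofs, like McGrath's, have two stages. The first shows that the lowest nonzero Steklov eigenvalue of $\Sigma$ is $1$; in \cite{McGrath} this is done by counting nodal domains, following Choe and Soret \cite{CS}. The second invokes the theorem of Fraser and Schoen \cite[Theorem 6.6]{FS} that a free boundary minimal annulus with this property is the critical catenoid. That theorem rests in turn on an eigenvalue multiplicity bound, a comparison of the second variations of area and energy, and a construction of conformal vector fields.

Our proof needs neither stage. We parametrize $\Sigma$ by a conformal map $X(t,\theta)=(x_1,\dots,x_n)$ from a flat cylinder. Two of the reflections, say those in $x_1$ and $x_2$, must reverse the direction of $\theta$. Every component of $X_\theta$ is then a smooth multiple of $x_1$ or of $x_2$, and the divergence theorem shows that the multipliers are constant. What remains is a linear ordinary differential equation. The only substantial fact we take for granted is that an annulus is conformal to a flat cylinder.

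The ingredients have precedents. The field $X_\theta$, and the fact that the second variation of energy vanishes on it, come from \cite[Section 6]{FS}. Comparing a function that is odd under a reflection with the corresponding coordinate function is an idea from \cite{CS,McGrath}, where it is applied to first eigenfunctions. Lemma \ref{Lpicone} is the classical substitution of Jacobi and Picone; a substitution of the same kind, with the distance to an axis, is used in \cite{PZ}. The new step is to make the comparison for the components of $X_\theta$ themselves.

Section \ref{Sconformal} sets up the coordinates and proves two lemmas. Section \ref{Sproof} completes the proof of Theorem \ref{Tmain} and adapts it to Theorem \ref{Tros}. Section \ref{Sfewer}, which is not needed for either theorem, treats annuli with only two hyperplanes of symmetry.

\section{Conformal Coordinates and Free Boundary Minimal Annuli in $B^n$}
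\label{Sconformal}

Let $\Sigma\subset B^n$ be an embedded free boundary minimal annulus, smooth up to its boundary. By uniformization, for some $T>0$ there is a conformal diffeomorphism
\[
X=(x_1,\dots,x_n):M\to\Sigma,\qquad M=[-T,T]\times(\R/2\pi\Z).
\]
Gradients, Laplacians and integrals refer to the flat metric $dt^2+d\theta^2$ on $M$, and $\partial_\nu=\pm\partial_t$ is the outward derivative along $\partial M$. Put $\lambda=|X_t|=|X_\theta|>0$. Minimality and the free boundary condition say that
\begin{equation}
\label{Efb}
\Delta X=0\ \text{ in } M,\qquad\qquad |X|=1\ \text{ and }\ \partial_\nu X=\lambda X\ \text{ on }\partial M.
\end{equation}
Differentiating the boundary conditions in $\theta$ gives $X\cdot X_\theta=0$ and $\partial_\nu X_\theta=\lambda X_\theta+\lambda_\theta X$. Hence
\begin{equation}
\label{Enull}
X_\theta\cdot\partial_\nu X_\theta-\lambda|X_\theta|^2=0\quad\text{on }\partial M.
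\end{equation}
The \emph{critical catenoid} is the image of
\begin{equation}
\label{Ecat}
X(t,\theta)=\frac{1}{T\cosh T}\,(\cosh t\cos\theta,\ \cosh t\sin\theta,\ t,\ 0,\dots,0),\qquad\text{where } T\tanh T=1.
\end{equation}

Since $\int_{\partial M}\lambda X=\int_M\Delta X=0$, the center of mass of $\partial\Sigma$ is the origin, and so every hyperplane of symmetry passes through the origin. We may therefore take the given hyperplanes to be $\Pi_i=\{x_i=0\}$. Reflection through $\Pi_i$ induces a conformal involution $\rho_i$ of $M$, under which $x_i$ is odd and all the other $x_j$ are even.

\begin{lemma}
\label{Lreflect}
Suppose $\Sigma$ is symmetric with respect to $\Pi_i$ and is not contained in $\Pi_i$. Then the zero set of $x_i$ is the fixed set of $\rho_i$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\rho_i(t,\theta)=(-t,\theta)$. We then call $\rho_i$ \emph{equatorial}.
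\item[(b)] $\rho_i(t,\theta)=(t,c-\theta)$ for a constant $c$. We then call $\rho_i$ \emph{meridional}.
\end{enumerate}
In case \emph{(b)}, for each $j\neq i$ the quotient $(\partial_\theta x_j)/x_i$ extends smoothly to $M$.
\end{lemma}

\begin{proof}
The first assertion holds because $X$ is injective. The function $t\circ\rho_i$ is harmonic and agrees with $t$ or with $-t$ on $\partial M$, hence on $M$. Conformality then gives $\rho_i(t,\theta)=(\pm t,c\pm\theta)$, with independent signs. Since $x_i$ is odd and not identically zero, it takes both signs, so the complement of the fixed set of $\rho_i$ is nonempty and disconnected. This excludes the identity, the maps $(\pm t,c+\theta)$ with $c\notin2\pi\Z$, which have no fixed points, and the maps $(-t,c-\theta)$, which have two. Only (a) and (b) remain.

In case (b), $x_i$ vanishes exactly on the segments $\theta=c/2$ and $\theta=c/2+\pi$. For $j\neq i$ the function $\partial_\theta x_j$ is odd under $\rho_i$, so it vanishes on these segments. Because $X_\theta\neq0$, it follows that $\partial_\theta x_i\neq0$ there. Thus the zeros of $x_i$ are simple, and Taylor's formula in $\theta$ shows that the quotient is smooth, up to and including $\partial M$.
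\end{proof}

\begin{lemma}
\label{Lpicone}
Let $\varphi$ be one of the functions $x_i$, and suppose that $f=h\varphi$ is harmonic, where $h\in C^\infty(M)$. Then
\[
\int_M\varphi^2|\nabla h|^2=\int_{\partial M}\left(f\,\partial_\nu f-\lambda f^2\right).
\]
\end{lemma}

\begin{proof}
The vector field $W=\varphi\nabla f-f\nabla\varphi=\varphi^2\nabla h$ is divergence free, so $\diver(hW)=\varphi^2|\nabla h|^2$. By \eqref{Efb}, the outward component of $hW$ along $\partial M$ is $f\,\partial_\nu f-\lambda f^2$. Apply the divergence theorem.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}
\label{Sproof}

\begin{lemma}
\label{Lrot}
Suppose $\Pi_1$ and $\Pi_2$ are as in Lemma \ref{Lreflect} and both $\rho_1$ and $\rho_2$ are meridional. Then, after a change of coordinate $\theta\mapsto c\pm\theta$,
\[
X(t,\theta)=\big(r(t)\cos\theta,\ r(t)\sin\theta,\ x_3(t),\dots,x_n(t)\big),
\]
where $r''=r$ and $x_3,\dots,x_n$ are affine functions of $t$.
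\end{lemma}

\begin{proof}
Let $\varphi_2=x_1$, and let $\varphi_j=x_2$ for all $j\neq2$. By Lemma \ref{Lreflect} there are $h_1,\dots,h_n\in C^\infty(M)$ with
\[
\partial_\theta x_j=h_j\varphi_j.
\]
Each $\partial_\theta x_j$ is harmonic. Applying Lemma \ref{Lpicone} to it, summing over $j$, and using \eqref{Enull}, we find
\begin{equation}
\label{Ekey}
\sum_{j=1}^n\int_M\varphi_j^2\,|\nabla h_j|^2=\int_{\partial M}\left(X_\theta\cdot\partial_\nu X_\theta-\lambda|X_\theta|^2\right)=0.
\end{equation}
Each $\varphi_j$ is nonzero outside two segments, so every $h_j$ is constant.

For $j\geq3$, the function $\partial_\theta x_j=h_jx_2$ is both odd and even under $\rho_1$, so it is zero. On $\partial M$ we now have $0=X\cdot X_\theta=(h_1+h_2)x_1x_2$, whence $h_1=-h_2$. With $k=h_2$, this means that
\[
\partial_\theta(x_1+ix_2)=ik\,(x_1+ix_2).
\]
Translate $\theta$ so that the zero set of $x_2$ is $\{\theta\in\pi\Z\}$. Then $x_1+ix_2=r(t)e^{ik\theta}$ with $r$ real, and $x_2=r(t)\sin k\theta$ has this zero set only if $k=\pm1$. Reversing $\theta$ if necessary, we have $k=1$. The remaining assertions follow from $\Delta X=0$.
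\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The maps $\rho_1,\rho_2,\rho_3$ are distinct, since the nonzero function $x_i$ is odd under $\rho_i$ and even under the other two. At most one of them is therefore equatorial. After relabeling, $\rho_1$ and $\rho_2$ are meridional, and Lemma \ref{Lrot} applies.

Now $x_3$ depends only on $t$ and is odd under $\rho_3$, so $\rho_3$ is equatorial. Thus $x_3$ is odd in $t$, while $r$ and $x_4,\dots,x_n$ are even in $t$. It follows that $r=a\cosh t$ and $x_3=bt$ for nonzero constants $a,b$, and that $x_4,\dots,x_n$ are constant. These last constants vanish, because $\partial_\nu x_j=\lambda x_j$.

The equation $|X_t|=|X_\theta|$ gives $b=\pm a$. At $t=T$, the condition $X_t=\lambda X$ gives $\tanh T=\lambda=1/T$, and then
\[
1=|X|^2=a^2(\cosh^2T+T^2)=a^2T^2\cosh^2T.
\]
Up to the signs of the coordinates, $X$ is the map \eqref{Ecat}.
\end{proof}

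McGrath \cite{McGrath} also reproved Theorem \ref{Tros}, using eigenvalue results of Choe and Soret \cite{CS} and of Montiel and Ros \cite{MR}. The argument above gives it directly.

\begin{proof}[Proof of Theorem \ref{Tros}]
Parametrize the surface by a conformal embedding $X$ of a flat torus, so that $\Delta X=-\mu X$ with $\mu=|\nabla X|^2>0$. No $x_i$ vanishes identically, since a torus does not embed in $S^2$. Each induced conformal involution $\rho_i$ is an affine isometry of the flat torus. As in Lemma \ref{Lreflect}, its fixed set $\{x_i=0\}$ has nonempty disconnected complement, so its linear part is a reflection. These linear parts commute. Hence there are orthonormal linear coordinates $(t,\theta)$ on the universal cover such that each $\rho_i$ reverses one of $\partial_t,\partial_\theta$ and preserves the other. After relabeling, $\rho_1$ and $\rho_2$ reverse $\partial_\theta$.

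As before, $\partial_\theta x_j=h_j\varphi_j$ with $h_j$ smooth. The computation in Lemma \ref{Lpicone} now reads
\[
\diver(hW)=\varphi^2|\nabla h|^2+f(\Delta f+\mu f),
\]
and \eqref{Enull} is replaced by $X_\theta\cdot(\Delta X_\theta+\mu X_\theta)=-\mu_\theta\,X\cdot X_\theta=0$. Summing and integrating shows that the $h_j$ are constant. As in Lemma \ref{Lrot}, $x_3$ and $x_4$ are independent of $\theta$, and $\partial_\theta(x_1+ix_2)=ik(x_1+ix_2)$ for some $k\in\R$.

If $\rho_i$ reverses $\partial_\theta$, then $\partial_\theta x_i\neq0$ on its fixed set. So $\rho_3$ and $\rho_4$ must reverse $\partial_t$, and the same reasoning applies to $X_t$. Therefore $X=(ae^{ik\theta},be^{ilt})\in\C^2$, with constants $a,b\in\C\setminus\{0\}$ and $k,l\in\R$. Minimality gives $k^2=l^2=\mu$, and conformality then gives $|a|=|b|$. This is the Clifford torus.
\end{proof}

\section{Annuli with Fewer Reflectional Symmetries}
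\label{Sfewer}

Lemma \ref{Lrot} involves only two reflections, and the third served only to shorten the final calculation. For $n=3$ the following statement is contained in the work of Seo \cite{Seo}.

\begin{theorem}
\label{Ttwo}
Let $n\geq3$, and let $\Sigma\subset B^n$ be an embedded free boundary minimal annulus that is symmetric with respect to two orthogonal hyperplanes. If each of them meets $\partial\Sigma$ and neither contains $\Sigma$, then $\Sigma$ is congruent to the critical catenoid.
\end{theorem}

\begin{proof}
An equatorial reflection has no fixed point on $\partial M$, so both reflections are meridional. By Lemma \ref{Lrot}, $X=(r(t)e^{i\theta},\,tv+w)$ with $v,w\in\R^{n-2}$ and $r''=r$. Conformality gives $r^2-(r')^2=|v|^2$. If $v=0$, then $r$ is a nonzero multiple of $e^{\pm t}$, and $|X|$ cannot equal $1$ on both boundary circles. So $v\neq0$ and $r=\pm|v|\cosh(t-t_0)$ for some $t_0$. The boundary condition $v=\lambda(Tv+w)$ shows that $w$ is a multiple of $v$. Setting $s=t-t_0$, we have, up to congruence,
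\[
X=a\,(e^{i\theta}\cosh s,\ s+\beta,\ 0,\dots,0)
\]
for constants $a>0$ and $\beta$.

At both ends of the interval of $s$, the vectors $X_s$ and $X$ are parallel, which means that $s+\beta=\coth s$. Since $s-\coth s$ is increasing on each half-line, the interval is $[-p,q]$ with $p,q>0$, and
\begin{equation}
\label{Epq}
p+q=\coth p+\coth q.
\end{equation}
At the endpoints we also have
\[
a^{-2}=\cosh^2s+\coth^2s=\left(\sinh s+\frac1{\sinh s}\right)^2,
\]
so either $p=q$ or $\sinh p\,\sinh q=1$. In the second case $\coth p=\cosh q>q$ and $\coth q=\cosh p>p$, contradicting \eqref{Epq}. Hence $p=q=\coth p$, $\beta=0$ and $a^{-1}=p\cosh p$, and $X$ is the map \eqref{Ecat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brendle}
S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

\bibitem{CG}
O.~Chodosh and M.~Gianocca, preprint (2026), as described in \cite{PZ} and \cite{Zhao}.

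\bibitem{CS}
J.~Choe and M.~Soret, \emph{First eigenvalue of symmetric minimal surfaces in $S^3$}, Indiana Univ. Math. J. \textbf{58} (2009), 269--281.

\bibitem{FL}
A.~Fraser and M.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

\bibitem{FS}
A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{KM}
R.~Kusner and P.~McGrath, \emph{On Steklov eigenspaces for free boundary minimal surfaces in the unit ball}, Amer. J. Math. \textbf{146} (2024); arXiv:2011.06884.

\bibitem{McGrath}
P.~McGrath, \emph{A characterization of the critical catenoid}, Indiana Univ. Math. J. \textbf{67} (2018), 889--897; arXiv:1603.04114.

\bibitem{MR}
S.~Montiel and A.~Ros, \emph{Minimal immersions of surfaces by the first eigenfunctions and conformal area}, Invent. Math. \textbf{83} (1986), 153--166.

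\bibitem{Nitsche}
J.~C.~C. Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem{PZ}
D.~Parise and J.~J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{Ros}
A.~Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. \textbf{44} (1995), 841--849.

\bibitem{Seo}
D.-H. Seo, \emph{Sufficient symmetry conditions for free boundary minimal annuli to be the critical catenoid}, arXiv:2112.11877.

\bibitem{Zhao}
Y.~Zhao, \emph{A spinorial proof of rigidity for free boundary minimal annuli}, arXiv:2612.35483.

\end{thebibliography}

\end{document}
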